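\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\J}{\mathbf J}
\newcommand{\rr}{\mathbf r}
\newcommand{\pp}{\boldsymbol\pi}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Aa}{\mathcal A}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\allowdisplaybreaks

\title{Symmetry algebra of the oscillator in a monopole field\\ from the quadrupole of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The isotropic oscillator in the field of a Dirac monopole owes its accidental degeneracy to a conserved tensor of rank~2. Marquette and Vinet recently found the polynomial relations between this tensor and the angular momentum, by computing the algebra of the ladder operators and reordering their products. We give a shorter proof, valid for all integer and half-integer charges. After a shift, the tensor differs from the commuting quadrupole $\hat r_i\hat r_j-\frac13\delta_{ij}$ of the sphere only by a numerical factor on each block. Its relations are then inherited from elementary identities on the sphere. One formula, involving one polynomial of degree four, gives all the structure polynomials, including those of the Heun--Racah algebra of the sectors. The argument uses neither the algebra of the ladder operators nor $6j$ symbols, and it also yields the Marquette--Vinet classification of representations.
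\end{abstract}

\section{Introduction}

A Dirac monopole \cite{Dirac} forces the angular momentum $l$ of a charged particle to be at least $|q|$, the absolute value of the product of the two charges \cite{WuYang}. If the potential $q^2/2r^2$ is included, the radial equation is unaffected, and a harmonically bound particle keeps an accidental degeneracy, as McIntosh and Cisneros showed \cite{MC}. Labelle, Mayrand and Vinet \cite{LMV} constructed ladder operators for this system and, from them, a conserved tensor $T$ of rank~2. Hoque, Marquette and Zhang \cite{HMZ} obtained a polynomial algebra at fixed energy and magnetic quantum number. The covariant relations between $T$ and the angular momentum $\J$ were found by Marquette and Vinet \cite{MV}. They also showed that a shifted tensor $T'$ has commutators polynomial in $\J$, and that $\J^2$ and $T'_{zz}$ generate an algebra of Heun--Racah type \cite{BCTVZ}.

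The proof in \cite{MV} has three stages. The algebra of the ladder operators is computed from the canonical commutators. Quartic products of these operators are then reordered, with a separate calculation for each rank. Finally the Heun--Racah relations are extracted by recoupling. A second verification is given there on reduced matrix elements, with some twenty $6j$ symbols and a list of rational identities. We know of no other proof.

Our aim is to obtain the same theorems from one observation. Let $N_{ij}=\hat r_i\hat r_j-\frac13\delta_{ij}$ act by multiplication on the sphere, with no monopole. Its quadratic relations are immediate, because its components are commuting functions. The part of $T'$ that preserves $l$ is $\gamma$ times the corresponding part of $N$, where $\gamma=(1-4q^2)H$ \emph{does not depend on $l$}. Because of this, each relation of $N$ passes to $T'$ up to a term that preserves $l$. That term comes from the two round trips $l\to l\pm2\to l$, and the Chu--Vandermonde sum evaluates it for all ranks together. The outcome is formula \eqref{eq:master} below, which produces the four quadratic covariant relations and the cubic Heun--Racah relation at once. The structure polynomials need not be known beforehand, and they are obtained by multiplying polynomials.

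Theorems~\ref{thm:T}, \ref{thm:Tp}, \ref{thm:HR} and \ref{thm:reps} are due to Marquette and Vinet. The matrix elements in Proposition~\ref{prop:blocks} and the $\so(3)$ identities \eqref{eq:S} are also in \cite{MV}, the former resting on \cite{LMV}; we prove both afresh. Building a quadrupole from a commuting one is the idea of the Gell-Mann formula \cite{Hermann,SS}, and tridiagonalisation \cite{GIVZ,GVZ} is its counterpart for a single component. The quotient $\psi$ in \eqref{eq:phi} and its even and odd parts have a precedent in Boddington's deformations of Kleinian singularities of type $D$ \cite{Boddington,Hartwig}. We also use the radial factorisation of \cite{IH} and Schwinger's model of angular momentum \cite{Schwinger}. What is new is the comparison of $T'$ with $N$ and the resulting proof.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:algebra} states the relations. Section~\ref{sec:sphere} sets up the comparison with the sphere, and Section~\ref{sec:reps} states its consequence for representations. The proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} has some final remarks, and the Appendix lists the coupling conventions.

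\section{The model and its conserved tensor}\label{sec:model}

Mass, frequency and $\hbar$ are set to $1$. For $q\in\frac12\mathbb Z$, and with $\pp$ the kinetic momentum in the monopole field,
\[
H=\tfrac12\pp^2+\frac{q^2}{2r^2}+\tfrac12r^2,\qquad \J=\rr\times\pp-q\hat\rr .
\]
We work on the span of the regular eigenfunctions $r^{-1}R(r)Y_{q,l,m}$, where $l\in\{|q|,|q|+1,\dots\}$ and the monopole harmonics are $Y_{q,l,m}=\sqrt{(2l+1)/4\pi}\,e^{i(m+q)\varphi}d^l_{m,-q}(\theta)$ \cite{WuYang}. On $R$ the Hamiltonian acts as
\[
H_l=\tfrac12\big(-\partial_r^2+l(l+1)r^{-2}+r^2\big).
\]
Let $V_l$ be the representation of spin $l$. The level $H=k+\frac32$ is $V_{l_*}\oplus V_{l_*+2}\oplus\dots\oplus V_k$, where $l_*$ is whichever of $|q|$, $|q|+1$ lies in $k+2\mathbb Z$. On $V_l$ we write
\[
\lambda=\J^2=l(l+1),\qquad s=l+\tfrac12,\qquad m=J_z .
\]
The Clebsch--Gordan series for $d^1_{00}\,d^l_{m,-q}$ \cite{Edmonds} gives the one angular integral that we need:
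\begin{equation}\label{eq:cos}
\langle Y_{q,l+1,m}|\cos\theta|Y_{q,l,m}\rangle=\frac{\sqrt{(l+1)^2-q^2}}{l+1}\,\sqrt{\frac{(l+1)^2-m^2}{4s(s+1)}} .
\end{equation}
In the normalisation of \cite{MV}, the ladder operators and the conserved tensor are
\begin{equation}\label{eq:T}
u_i=\tfrac12\epsilon_{ijk}\{J_j,r_k\},\qquad b_i=u_i-[H,u_i],\qquad T_{ij}=b_i^\dagger b_j+b_j^\dagger b_i-\tfrac23\delta_{ij}\,b^\dagger\!\cdot b .
\end{equation}

\section{The symmetry algebra}\label{sec:algebra}

The coupling of two tensors to rank $L$ is written $[U\otimes W]^{(L)}$, and $J^{(L)}$ is the tensor of rank $L$ formed from $\J$ (see the Appendix). For $U=W$ of rank~2, the couplings $L=1,3$ encode all the commutators of $W$. Put
\[
\Aa=\lambda+1-q^2,\qquad \Phi=2\Aa-2H+1,\qquad \Cc=(H-\tfrac12)(H-\tfrac32)-\lambda,\qquad \gamma=(1-4q^2)H .
\]
The next three statements are Theorems 3.1, 3.3 and 5.1 of \cite{MV}. They hold for every $q\in\frac12\mathbb Z$.

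\begin{theorem}\label{thm:T}
The tensor \eqref{eq:T} commutes with $H$ and obeys
\begin{align*}
\J\cdot T&=T\cdot\J=-\tfrac23(2\Cc+H\Phi)\,\J,\\
[T\otimes T]^{(3)}&=8(H-1)[J\otimes T]^{(3)}+8\Phi J^{(3)},\\
[T\otimes T]^{(2)}&=\tfrac4{\sqrt{21}}\Big[(1-H)\{\J^2,T\}+\big(\tfrac92-(5-2q^2)H\big)T+\sigma J^{(2)}\Big],\\
[T\otimes T]^{(1)}&=\sqrt{\tfrac{18}5}\,\chi\,\J,\\
\Tr T^2&=-\tfrac{64}3\Cc^2+\Cc(32H^2+56)+\Phi^2\big(2\Cc+\tfrac23H^2+4H-\tfrac{15}2\big)\\
&\quad+\Phi\big(\tfrac{32}3\Cc H+48\Cc-16H^2+64H-60\big),
\end{align*}
where $\sigma=24\Cc-\frac32\Phi(\Phi+12)$ and $3\chi=5\Phi^2-16\Phi(\Cc+H-\frac52)-16\Cc(2H+3)$.
\end{theorem}

\begin{theorem}\label{thm:Tp}
The shifted tensor $T'=T+2(H-1)J^{(2)}$ obeys
\begin{align}
\J\cdot T'&=T'\cdot\J=-\tfrac13\gamma\,\J,\label{eq:first}\\
[T'\otimes T']^{(3)}&=8(2\Aa-H^2)J^{(3)},\\
[T'\otimes T']^{(2)}&=\tfrac4{\sqrt{21}}\big[-\tfrac12\gamma T'+p_2J^{(2)}\big],\\
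[T'\otimes T']^{(1)}&=\sqrt{\tfrac{18}5}\,f_1\,\J,\\
\Tr T'^2&=-8\lambda^3+(16q^2-168)\lambda^2+(168q^2-8q^4-304)\lambda-24q^4+120q^2-96\notag\\
&\quad+H^2\big(8\lambda^2+(78-16q^2)\lambda+\tfrac{32}3q^4-\tfrac{160}3q^2+\tfrac{128}3\big),\label{eq:last}\\
[\J^2,[\J^2,T']]&=8\{\J^2,T'\}-12T'+8\gamma J^{(2)},\label{eq:double}
\end{align}
where
\begin{align*}
2p_2&=-12\Aa^2+12(H^2-10)\Aa+(33-12q^2)H^2+36(1-q^2),\\
3f_1&=52\Aa^2+(104+32q^2)\Aa-36H^2\Aa-(7-4q^2)H^2-60(1-q^2).
\end{align*}
For $\tilde T=T'+2HJ^{(2)}$ one has $[\tilde T\otimes\tilde T]^{(3)}=-8H[J\otimes\tilde T]^{(3)}+16\Aa J^{(3)}$.
\end{theorem}

\begin{theorem}\label{thm:HR}
At fixed $H$ and $m$, the operators $A=\J^2$, $B=T'_{zz}$ and $C=[A,B]$ obey
\begin{align}
[A,C]&=8\{A,B\}-12B+a_5A+a_8,\label{eq:AC}\\
[B,C]&=-128A^3-8B^2+a_3A^2-a_5B+a_6A+a_9,\label{eq:BC}
\end{align}
where $a_5=-\frac83\gamma$, $a_8=8\gamma m^2$, $a_3=96H^2+192(m^2+q^2)-896$ and
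\begin{align*}
a_6&=-1024+704(m^2+q^2)-64(m^2+q^2)^2-128m^2q^2+H^2\big(304-128(m^2+q^2)\big),\\
a_9&=64(m^2-1)(q^2-1)(m^2+q^2-4)\\
&\quad+H^2\big(\tfrac{256}9(q^2-1)(q^2-4)-144m^2+128m^2q^2+32m^4\big).
\end{align*}
\end{theorem}

\section{The quadrupole of the sphere}\label{sec:sphere}

\subsection{Tensors on a chain}
For every $l\in\{0,\frac12,1,\dots\}$ let $\nu^+\colon V_l\to V_{l+1}$ be the vector operator with
\[
\nu_z^+|l,m\rangle=\sqrt{\frac{(l+1)^2-m^2}{4s(s+1)}}\;|l+1,m\rangle ,
\]
and let $\nu^-$ be its adjoint. By the Wigner--Eckart theorem the symmetric traceless part of $\nu^\mp_i\nu^\pm_j$ is a multiple of $J^{(2)}$ on $V_l$. Comparing the coefficients of $m^2$ in the $zz$ components, we get
\begin{equation}\label{eq:nunu}
[\nu^\mp\otimes\nu^\pm]^{(2)}=-\frac{J^{(2)}}{4s(s\pm1)}\qquad(l\ge1).
\end{equation}
Define $N=N^++N^0+N^-$ by
\begin{equation}\label{eq:N}
N^\pm_{ij}=\nu_i^\pm\nu_j^\pm,\qquad N^0=-\frac{J^{(2)}}{2(s^2-1)},
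\end{equation}
leaving $N^0$ undefined on $V_{1/2}$. On the ordinary spherical harmonics $\hat\rr=\nu^++\nu^-$, by \eqref{eq:cos} with $q=0$. Since the two expressions \eqref{eq:nunu} add up to $N^0$, for integer $l$ the tensor $N$ is multiplication by $\hat r_i\hat r_j-\frac13\delta_{ij}$.

A \emph{chain} is a sum $V_{l_0}\oplus V_{l_0+2}\oplus\dots\oplus V_{l_1}$. A rank-2 tensor $W$ on a chain has parts $W^+$, $W^0$, $W^-$ that change $l$ by $2$, $0$, $-2$. By the Wigner--Eckart theorem there are numbers $\xi_l$, $\eta_l$ such that $W^+=\xi_lN^+$ on $V_l$ and $W^-=\eta_lN^-$ on $V_{l+2}$. We set
\[
x_l=\xi_l\eta_l\quad(l_0\le l<l_1),\qquad x_{l_0-2}=x_{l_1}=0 .
\]
The vector $\J\cdot W=W\cdot\J$ cannot change $l$ by $2$, so it equals $\J\cdot W^0$. Moreover $W^0$ is a multiple of $J^{(2)}$ on each $V_l$, and $\J\cdot J^{(2)}=\frac23(s^2-1)\J$ by \eqref{eq:J2}. Hence
\begin{equation}\label{eq:type}
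\J\cdot W=-\tfrac13\gamma\,\J\quad\Longleftrightarrow\quad W^0=\gamma N^0 .
\end{equation}
When $l_0=\frac12$, the condition on the right is to be read, here and below, as $\gamma=0$ and $W^0=0$.

The monopole oscillator enters the argument only through the next proposition. Let
\begin{equation}\label{eq:phi}
\phi(t)=16(H^2-t^2)\big((t+\tfrac12)^2-q^2\big)\big((t-\tfrac12)^2-q^2\big),\qquad \psi(t)=\frac{\phi(t)-\gamma^2}{t^2}.
\end{equation}
As $\phi$ is even and $\phi(0)=\gamma^2$, the quotient $\psi$ is an even polynomial of degree four.

\begin{proposition}\label{prop:blocks}
The tensor $T'$ preserves each level. On the level $k$ one has $T'^{\,0}=\gamma N^0$ and $x_l=\phi(l+\frac32)$ for $l=l_*-2,l_*,\dots,k$.
\end{proposition}

\subsection{One formula for five relations}
We consider five bilinear expressions $Q(U,W)$ in two rank-2 tensors. To each we attach a linear expression $\Lambda(W)$, a constant $\kappa$ and a polynomial $G(s)$:
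\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
Q(U,W)&\Lambda(W)&\kappa&G(s)\\\hline
{}[U\otimes W]^{(3)}&0&0&-\frac14J^{(3)}\\
{}[U\otimes W]^{(2)}&-\frac2{\sqrt{21}}W&0&\frac3{4\sqrt{21}}(2s+3)J^{(2)}\\
{}[U\otimes W]^{(1)}&0&0&-\frac1{4\sqrt{10}}(2s+2)(2s+3)\J\\
\Tr UW&0&\frac23&\frac1{16}(2s+1)(2s+2)(2s+3)\\
2U_{zz}\J^2W_{zz}-\{\J^2-4,\,U_{zz}W_{zz}\}&\frac83W_{zz}&\frac{16}9&\rho(s)
\end{array}
\]
Here $\rho(s)=\big((s+\frac12)^2-m^2\big)\big((s+\frac32)^2-m^2\big)$. In $G(-s)$ the factors $J^{(L)}$ and the number $m$ are left unchanged. For $U=W=T'$ the last row is $[B,C]+8B^2$.

\begin{lemma}\label{lem:sphere}
For each row, $Q(N,N)=\Lambda(N)+\kappa$ on the sphere. For integer and half-integer $l$ one has on $V_l$
\begin{equation}\label{eq:trips}
Q(N^-,N^+)=\frac{G(s)}{2s(s+1)^2}\quad(l\ge0),\qquad Q(N^+,N^-)=-\frac{G(-s)}{2s(s-1)^2}\quad(l\ge2).
\end{equation}
\end{lemma}

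\begin{lemma}\label{lem:transfer}
Let $W$ be a rank-2 tensor on a chain with $W^0=\gamma N^0$. For each row, on each $V_l$ of the chain,
\begin{equation}\label{eq:transfer}
Q(W,W)=\gamma\Lambda(W)+\gamma^2\kappa+\frac{G(s)\,y_l-G(-s)\,y_{l-2}}{2s},\qquad y_l=\frac{x_l-\gamma^2}{(l+\frac32)^2}.
\end{equation}
On $V_{1/2}$, where $G(-s)=0$ in every row, the term in $y_{l-2}$ is omitted.
\end{lemma}

For $W=T'$, Proposition~\ref{prop:blocks} gives $y_l=\psi(1+s)$ and $y_{l-2}=\psi(1-s)$. Therefore
\begin{equation}\label{eq:master}
\boxed{\;Q(T',T')=\gamma\Lambda(T')+\gamma^2\kappa+\frac{G(s)\,\psi(1+s)-G(-s)\,\psi(1-s)}{2s}\;}
\end{equation}
The fraction is an even polynomial in $s$, hence a polynomial in $\J^2=s^2-\frac14$. This explains why the relations are polynomial.

\section{The representations}\label{sec:reps}

Since Lemma~\ref{lem:transfer} allows arbitrary $x_l$, it also determines all the solutions of the relations on a chain. We state the classification of \cite[Theorem 6.3]{MV} in these variables.

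\begin{theorem}\label{thm:reps}
Let $H$ and $q$ be numbers. A rank-2 tensor $W$ on a chain satisfies \eqref{eq:first}--\eqref{eq:last} in place of $T'$ if and only if
\begin{enumerate}
\item $W^0=\gamma N^0$;
\item $x_l=\phi(l+\frac32)$ for $l=l_0,l_0+2,\dots,l_1$, so that in particular $\phi(l_1+\frac32)=0$;
\item $l_0\le1$ or $\phi(l_0-\frac12)=0$.
\end{enumerate}
Suppose that $q\in\frac12\mathbb Z$, that $H=k+\frac32$ is an energy of the system and that $l_0\in k+2\mathbb Z$. Then the irreducible solutions are the level $k$ and, if $q$ is an integer and $l_*\ge2$, the chain with $l_0\in\{0,1\}$ and $l_1=l_*-2$. In both cases $W$ is hermitian for a suitable invariant inner product.
\end{theorem}

\section{Proofs}\label{sec:proofs}

Sections~\ref{sec:pblocks}--\ref{sec:ptransfer} establish \eqref{eq:master}. Sections~\ref{sec:pexpand} and \ref{sec:pshift} bring it to the forms stated in Section~\ref{sec:algebra}, and Section~\ref{sec:preps} treats the representations.

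\subsection{The blocks of the conserved tensor}\label{sec:pblocks}
\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
Since $[\J^2,r_i]=-2iu_i$, we have $b=\frac i2\big[\J^2,\,\rr-[H,\rr]\big]$. Consider its block from $l$ to $l'$ and put $\varkappa=\frac12\big(l(l+1)-l'(l'+1)\big)$, so that $\varkappa=-l-1,\,0,\,l$ for $l'=l+1,\,l,\,l-1$. From $H_{l'}r-rH_l=-\partial_r-\varkappa/r$, this block is
\[
-i\varkappa\,D\otimes\hat\rr_{l'l},\qquad D=r+\partial_r+\varkappa/r .
\]
It vanishes for $l'=l$. For $l'=l\pm1$ we have $|\varkappa|\,\hat\rr_{l'l}=\sqrt{\varkappa^2-q^2}\,\nu^\pm$ by \eqref{eq:cos}, while
\[
D^\dagger D=2H_l+2\varkappa-1,\qquad DD^\dagger=2H_{l'}+2\varkappa+1 .
\]
Thus $D$ lowers the energy by one and multiplies the squared norm by $2(H-1\mp s)$. It preserves regularity, since it sends $r^{l+1}$ times a smooth even function to $r^{l'+1}$ times another. Up to phases, the two blocks of $b$ leaving the multiplet $V_l$ of energy $H$ are therefore
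\[
\sqrt{h(\pm s)}\;\nu^\pm,\qquad h(s)=2(H-1-s)\big((s+\tfrac12)^2-q^2\big).
\]
In particular $T=2[b^\dagger\otimes b]^{(2)}$ preserves the energy.

The block of $T$ from $V_l$ to $V_{l+2}$ passes through $V_{l+1}$ alone, and the reverse block is its adjoint. Hence $x_l=4h(s)h(-s-2)=\phi(s+1)$ for $l_*\le l<k$. The formula extends to $l=k$ and $l=l_*-2$, where both $x_l$ and $\phi(l+\frac32)$ vanish. The shift from $T$ to $T'$ does not affect these blocks.

For $l\ge1$, the diagonal block follows from \eqref{eq:nunu} and
\[
\frac{h(s)}{2s(s+1)}=H-1-s+(\tfrac14-q^2)\Big(\frac H{s(s+1)}-\frac1s\Big).
\]
Adding the same expression with $s$ replaced by $-s$ gives
\[
T^0=-\Big(2(H-1)+\frac{\gamma}{2(s^2-1)}\Big)J^{(2)}=-2(H-1)J^{(2)}+\gamma N^0 .
\]
For $l\le\frac12$ both $T^0$ and $J^{(2)}$ vanish. The value $l=\frac12$ occurs only for $|q|=\frac12$, and then $\gamma=0$.
\end{proof}

\subsection{The sphere and the round trips}\label{sec:psphere}
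\begin{proof}[Proof of Lemma~\ref{lem:sphere}]
On the sphere the components of $N$ commute, so its couplings of odd rank vanish. Those of rank $0$ and $2$ are determined, by covariance, at the north pole, where $N_\mu=\sqrt{2/3}\,\delta_{\mu0}$. This gives $\Tr N^2=\frac23$ and $[N\otimes N]^{(2)}=-\sqrt{2/7}\sqrt{2/3}\,N$. For the last row let $g=N_{zz}=\cos^2\theta-\frac13$. As $-\J^2$ is the Laplacian,
\[
[g,[\J^2,g]]=2|\nabla g|^2=8(g+\tfrac13)(\tfrac23-g)=-8g^2+\tfrac83g+\tfrac{16}9 .
\]

To prove \eqref{eq:trips}, realise $V_l$ as the forms of degree $2l$ in two variables $v,w$, with $J_+=v\partial_w$, $J_-=w\partial_v$, $v^\dagger=\partial_v$ and $w^\dagger=\partial_w$. The operators
\[
X_\mu=\tbinom4{2+\mu}^{1/2}v^{2+\mu}w^{2-\mu},\qquad Y_\mu=(-1)^\mu X_{-\mu}^\dagger
\]
are rank-2 tensors that raise and lower $l$ by $2$. Write $(a)_n=a(a+1)\cdots(a+n-1)$. On the monomial $v^{l+m}w^{l-m}$,
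\begin{gather*}
(-1)^\mu Y_{-\mu}X_\mu=\Pi_\mu(s),\qquad (-1)^\mu X_{-\mu}Y_\mu=\Pi_\mu(-s),\\
\Pi_\mu(s)=\tbinom4{2+\mu}(s+m+\tfrac12)_{2+\mu}\,(s-m+\tfrac12)_{2-\mu}.
\end{gather*}
Now $\Pi_0=6\rho$, whereas \eqref{eq:N} gives $N^-_{zz}N^+_{zz}=\rho(s)/\big(16s(s+1)^2(s+2)\big)$. Since $N_0=\sqrt{3/2}\,N_{zz}$, it follows that
\begin{equation}\label{eq:XY}
N^+=n_lX\ \text{ on }V_l,\qquad N^-=n_lY\ \text{ on }V_{l+2},\qquad n_l^2=\frac1{64s(s+1)^2(s+2)} .
\end{equation}
The substitution $s\to-s$ exchanges $n_l^2$ with $n_{l-2}^2$, and the values of $\J^2$ on $V_{l+2}$ and $V_{l-2}$. So the second formula in \eqref{eq:trips} is obtained from the calculation of the first by this substitution.

In the last row $Q(N^-,N^+)=8(s+2)N^-_{zz}N^+_{zz}$, because $\J^2$ increases by $4(s+1)$ from $V_l$ to $V_{l+2}$. This is \eqref{eq:trips}. In the other rows $[Y\otimes X]^{(L)}$ is a multiple of $J^{(L)}$ on $V_l$, so it is enough to find the coefficient of $m^L$ in
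\[
[Y\otimes X]^{(L)}_0=\sum_\mu e_L(\mu)\,\Pi_\mu(s),
\]
where $e_L$ is the polynomial of degree $L$ in \eqref{eq:cg}. The Chu--Vandermonde sum reads, for $0\le i\le4$,
\[
\sum_{j=0}^4 j(j-1)\cdots(j-i+1)\binom4j(a)_j(a')_{4-j}=\frac{4!}{(4-i)!}\,(a)_i\,(a+a'+i)_{4-i}.
\]
Take $j=2+\mu$, $a=s+m+\frac12$ and $a'=s-m+\frac12$. Then $a+a'=2s+1$, and the right side has degree $i$ in $m$. Thus only the leading term of $e_L$ contributes to $m^L$, and \eqref{eq:cg} gives
\[
[Y\otimes X]^{(L)}=d_L\,(2s+1+L)_{4-L}\,J^{(L)},\qquad (d_0,d_1,d_2,d_3)=\Big(\tfrac1{\sqrt5},\,-\tfrac4{\sqrt{10}},\,\tfrac{12}{\sqrt{21}},\,-4\Big).
\]
The comparison of coefficients is legitimate for $2l\ge L$. It yields an identity of polynomials in $s$ and $m$, which therefore holds for all their values. For $L\le3$ the product $(2s+1+L)_{4-L}$ ends with the factor $2(s+2)$. Multiplying by $n_l^2$ cancels $s+2$ and leaves \eqref{eq:trips}.
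\end{proof}

\subsection{From the sphere to a chain}\label{sec:ptransfer}
\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Sort the identity $Q(N,N)=\Lambda(N)+\kappa$ according to the change in $l$, and use \eqref{eq:trips}. For large integer $l$ this gives
\begin{align}
Q(N^\pm,N^\pm)&=0,\label{eq:s4}\\
Q(N^0,N^\pm)+Q(N^\pm,N^0)&=\Lambda(N^\pm),\label{eq:s2}\\
Q(N^0,N^0)&=\Lambda(N^0)+\kappa-\frac{G(s)}{2s(s+1)^2}+\frac{G(-s)}{2s(s-1)^2}.\label{eq:s0}
\end{align}
By \eqref{eq:XY} we may replace $N^+$ by $X$ and $N^-$ by $Y$ in \eqref{eq:s4} and \eqref{eq:s2}, since all terms of one identity carry the same factors $n_l$. Applied to $v^{l+m}w^{l-m}$, the three identities are then equalities of rational functions of $(l,m)$. They hold for all large integers $l$ and all integers $|m|\le l$, hence identically. For spins $\ge0$, a denominator vanishes only where $N^0$ is applied to $V_{1/2}$. With that exception, \eqref{eq:s4}--\eqref{eq:s0} hold for all integer and half-integer spins. The exception is harmless: if the chain contains $V_{1/2}$, then $\gamma=0$ and $W^0=0$, and \eqref{eq:s2} and \eqref{eq:s0} are not needed below.

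Now sort $Q(W,W)$ in the same way. The blocks that change $l$ by $\pm4$ vanish by \eqref{eq:s4}. The block from $V_l$ to $V_{l+2}$ is $\gamma\xi_l$ times the left side of \eqref{eq:s2}, so it equals $\gamma\Lambda(W^+)$. Likewise the reverse block is $\gamma\Lambda(W^-)$. The diagonal block is
\[
\gamma^2Q(N^0,N^0)+x_l\,Q(N^-,N^+)+x_{l-2}\,Q(N^+,N^-),
\]
with $x_{l-2}=0$ if $l<2$. Inserting \eqref{eq:trips} and \eqref{eq:s0} gives \eqref{eq:transfer}.
\end{proof}

\subsection{The structure polynomials}\label{sec:pexpand}
\begin{proof}[Proof of Theorems~\ref{thm:Tp} and \ref{thm:HR}]
Relation \eqref{eq:first} is \eqref{eq:type}. On the blocks between $V_l$ and $V_{l+2}$, both sides of \eqref{eq:double} are $16(s+1)^2T'$. On the diagonal, \eqref{eq:double} reads $0=16(s^2-1)T'^{\,0}+8\gamma J^{(2)}$, which holds by \eqref{eq:N}. Its $zz$ component is \eqref{eq:AC}, since $J^{(2)}_{zz}=m^2-\frac13\lambda$.

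The quadratic relations are the five rows of \eqref{eq:master}. From \eqref{eq:phi},
\[
\psi(t)=-16t^4+(16H^2+32q^2+8)t^2-(32q^2+8)H^2-(4q^2-1)^2 .
\]
Reducing with $s^2=\lambda+\frac14$, we find $\psi(1+s)=E+sO$, where
\[
E=-16\Aa^2-64\Aa+48(1-q^2)+4H^2(4\Aa-1-4q^2),\qquad O=32(H^2-2\Aa),
\]
and also
\begin{gather*}
(2s+2)(2s+3)=4\lambda+7+10s,\qquad (2s+1)(2s+2)(2s+3)=12(2\lambda+1)+8(\lambda+3)s,\\
\rho(s)=\rho_0+4(\lambda+1-m^2)s,\qquad \rho_0=\lambda^2+(6-2m^2)\lambda+(m^2-1)(m^2-2).
\end{gather*}
If $G=G_0+sG_1$, the fraction in \eqref{eq:master} is $G_0O+G_1E$. The five rows thus give
\begin{align*}
[T'\otimes T']^{(3)}&=-\tfrac14O\,J^{(3)},\\
2p_2&=\tfrac38(3O+2E),\\
3f_1&=-\tfrac18\big((4\lambda+7)O+10E\big),\\
\Tr T'^2&=\tfrac23\gamma^2+\tfrac34(2\lambda+1)O+\tfrac12(\lambda+3)E,\\
[B,C]+8B^2-\tfrac83\gamma B&=\tfrac{16}9\gamma^2+\rho_0\,O+4(\lambda+1-m^2)E .
\end{align*}
Multiplied out, these are the polynomials in the two theorems. The relation for $\tilde T$ is obtained in the next subsection.
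\end{proof}

\subsection{Undoing the shift}\label{sec:pshift}
This step involves only $\so(3)$. Let $W$ be a rank-2 tensor commuting with $H$, with $\J\cdot W=c\,\J$ for a function $c$ of $H$ and $\lambda$. We claim that $S^{(L)}=[W\otimes J^{(2)}]^{(L)}+[J^{(2)}\otimes W]^{(L)}$ is given by
\begin{equation}\label{eq:S}
\begin{gathered}
S^{(3)}=-4[J\otimes W]^{(3)},\qquad S^{(2)}=\tfrac1{\sqrt{21}}\big(2\{\J^2,W\}+9W-12cJ^{(2)}\big),\\
S^{(1)}=\sqrt{\tfrac{18}5}\,c\,\J,\qquad \sqrt5\,S^{(0)}=2c\lambda .
\end{gathered}
\end{equation}
For $L=3$ it suffices to compare highest components:
\[
\sqrt2\,S^{(3)}_3=\big[W_2,-\tfrac12\{J_+,J_z\}\big]+\big[\tfrac12J_+^2,W_1\big]=4J_+W_2=-4\sqrt2\,[J\otimes W]^{(3)}_3 .
\]
The other three ranks are contained in one matrix product. Put $Z_{ik}=\epsilon_{iaj}J_aW_{jk}$. From \eqref{eq:J2} and $\epsilon_{kaj}[J_a,W_{ji}]=3iW_{ik}$,
\[
J^{(2)}_{ij}W_{jk}=cJ_iJ_k+\tfrac i2Z_{ik}-\tfrac13\J^2W_{ik},\qquad
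W_{ij}J^{(2)}_{jk}=cJ_iJ_k-\tfrac i2Z_{ki}-\tfrac32W_{ik}-\tfrac13W_{ik}\J^2 .
\]
Since $Z_{ik}-Z_{ki}=\epsilon_{ika}(\J\cdot W)_a$, their sum is
\[
\tfrac23c\lambda\,\delta_{ik}+\tfrac32ic\,\epsilon_{ika}J_a+2cJ^{(2)}_{ik}-\tfrac32W_{ik}-\tfrac13\{\J^2,W_{ik}\},
\]
and \eqref{eq:matrix} gives the rest of \eqref{eq:S}.

Taking $W=\frac12(T'+\tilde T)=\tilde T-HJ^{(2)}$, we have $[\tilde T\otimes\tilde T]^{(3)}=[T'\otimes T']^{(3)}+2HS^{(3)}$. This is the last assertion of Theorem~\ref{thm:Tp}.

\begin{proof}[Proof of Theorem~\ref{thm:T}]
By \eqref{eq:first} and \eqref{eq:J2}, $\J\cdot T=-\frac13\big(\gamma+(H-1)(4\lambda-3)\big)\J$, which is the first relation. For the others take
\[
W=\tfrac12(T+T')=T+(H-1)J^{(2)},\qquad c=-\tfrac13\gamma-\tfrac16(H-1)(4\lambda-3).
\]
Then $[T\otimes T]^{(L)}=[T'\otimes T']^{(L)}-2(H-1)S^{(L)}$. For $L=3$ this is the stated relation, as $2\Aa-H^2+(H-1)^2=\Phi$. For $L=2,1,0$ it has the stated form, with
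\begin{align*}
\sigma&=p_2+(H-1)(6c-\gamma)-\tfrac12(H-1)^2(4\lambda+9)\\
&=-6\Aa^2+(12H-42)\Aa-24\lambda+18H^2-6H-\tfrac32,\\
3\chi&=3f_1-6(H-1)c=20\Aa^2+(32\lambda+76-8H-32H^2)\Aa+64\lambda-3(2H-1)^2,\\
\Tr T^2&=\Tr T'^2-4(H-1)c\lambda=H^2\big(\tfrac{32}3\Aa^2+32\Aa+24\lambda\big)+H\lambda\big(8-\tfrac{16}3\Aa\big)\\
&\qquad-\tfrac{64}3\lambda^2-\lambda(8\Aa^2+104\Aa+74)-24\Aa^2-72\Aa .
\end{align*}
Inserting the definitions of $\Phi$ and $\Cc$ in Theorem~\ref{thm:T} gives these same three polynomials.
\end{proof}

\subsection{Representations}\label{sec:preps}
\begin{proof}[Proof of Theorem~\ref{thm:reps}]
By \eqref{eq:type}, relation \eqref{eq:first} is condition~1. Assume it, and put $\varepsilon_l=y_l-\psi(l+\frac32)$. By Section~\ref{sec:pexpand} the other four relations are the first four rows of \eqref{eq:master}. By Lemma~\ref{lem:transfer} they hold if and only if, in these rows,
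\[
G(s)\,\varepsilon_l=G(-s)\,\varepsilon_{l-2}\qquad\text{on every }V_l\text{ of the chain.}
\]
For $l\le1$ the four operators $G(-s)$ vanish on $V_l$, and the conditions amount to $\varepsilon_l=0$. For $l\ge\frac32$ put $\alpha=(2+2s)(3+2s)\varepsilon_l$ and $\alpha'=(2-2s)(3-2s)\varepsilon_{l-2}$. The rows of rank $1$ and $0$ say that $\alpha=\alpha'$ and $(1+2s)\alpha=(1-2s)\alpha'$, so the conditions amount to $\varepsilon_l=\varepsilon_{l-2}=0$. Together these are conditions 2 and 3.

At the energy of the level $k$,
\[
\phi(l+\tfrac32)=16(k-l)(k+l+3)\big((l+1)^2-q^2\big)\big((l+2)^2-q^2\big).
\]
For $l\ge-\frac12$ in $k+2\mathbb Z$ this vanishes only at $l=k$ and $l=l_*-2$. Hence $l_1\in\{k,l_*-2\}$ and $l_0\in\{0,1,l_*\}$; the value $l_0=\frac12$ requires $\gamma=0$, and then it equals $l_*$. A chain is irreducible exactly when $x_l\ne0$ for $l_0\le l<l_1$, which leaves the two cases stated. In both, these $x_l$ are positive. Rescaling the multiplets then makes $\xi_l=\eta_l=\sqrt{x_l}$, so the solution is unique up to isomorphism and $W$ is hermitian.
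\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For integer $q$ the comparison with the sphere has a closed form. Give $H$ the value $k+\frac32$ and let
\[
f(t)=(H-t)\big(1-4(t+|q|)^2\big),\qquad W=f\big(\tfrac14\operatorname{ad}\J^2\big)N .
\]
This differential operator on the sphere has $W^0=f(0)N^0$, $\xi_l=f(s+1)$ and $\eta_l=f(-s-1)$, and it preserves the span of the harmonics with $l=l_*,l_*+2,\dots,k$. Since $f(0)=\gamma$ and $f(t)f(-t)=\phi(t)$, its restriction to that span is similar to $T'$ on the level $k$. A polynomial $f$ of degree one would give the Gell-Mann formula for the quadrupole of $\su(3)$ or $\mathfrak{sl}(3,\mathbb R)$ \cite{SS}, so the monopole oscillator realises a cubic version of that formula. One also sees from \eqref{eq:master} that the relations of $T'$ depend on $H$ and $q$ only through $\gamma$ and $\phi$. They are therefore unchanged by permutations and by pairs of sign changes of $H$, $q+\frac12$, $q-\frac12$.

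The relations have been proved here for the operators of the system, at every charge and energy. The longer route of \cite{MV} gives additional information that we bypass: the relations are formal consequences of the algebra of the ladder operators (Theorem 9.3 there), and \eqref{eq:BC} is a formal consequence of \eqref{eq:first}--\eqref{eq:last} (Proposition 6.2 there). We do not address the question, raised in \cite{MV}, of whether \eqref{eq:first}--\eqref{eq:last} form a complete presentation.

\appendix
\section{Conventions}

We follow the normalisations of \cite{MV}, with Condon--Shortley phases \cite{Edmonds}. A vector has spherical components $V_0=V_z$ and $V_{\pm1}=\mp(V_x\pm iV_y)/\sqrt2$, and $J_\pm=J_x\pm iJ_y$. For a symmetric traceless tensor,
\[
W_0=\sqrt{\tfrac32}\,W_{zz},\qquad W_{\pm1}=\mp(W_{xz}\pm iW_{yz}),\qquad W_{\pm2}=\tfrac12(W_{xx}-W_{yy})\pm iW_{xy}.
\]
For tensors of ranks $j$ and $j'$, $[U\otimes W]^{(L)}_M=\sum\langle j\,\mu\;j'\mu'|L\,M\rangle U_\mu W_{\mu'}$. We put $J^{(0)}=1$, $J^{(1)}=\J$, $J^{(2)}=[J\otimes J]^{(2)}$, $J^{(3)}=[J\otimes J^{(2)}]^{(3)}$ and $(\J\cdot W)_j=J_iW_{ij}$. In Cartesian form, using $\J\times\J=i\J$,
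\begin{equation}\label{eq:J2}
J^{(2)}_{ij}=J_iJ_j-\tfrac i2\epsilon_{ija}J_a-\tfrac13\delta_{ij}\J^2,\qquad \J\cdot J^{(2)}=\big(\tfrac23\J^2-\tfrac12\big)\J .
\end{equation}
For two tensors of rank 2, $[U\otimes W]^{(3)}_3=(U_2W_1-U_1W_2)/\sqrt2$ and $[U\otimes W]^{(L)}_0=\sum_\mu(-1)^\mu e_L(\mu)U_{-\mu}W_\mu$. The coefficients $e_L$ and the components $J_0^{(L)}$ are
\begin{equation}\label{eq:cg}
\renewcommand{\arraystretch}{2}
\begin{array}{c|cccc}
L&0&1&2&3\\\hline
e_L(\mu)&\dfrac1{\sqrt5}&-\dfrac\mu{\sqrt{10}}&\dfrac{\mu^2-2}{\sqrt{14}}&\dfrac{17\mu-5\mu^3}{6\sqrt{10}}\\
J^{(L)}_0&1&m&\dfrac{3m^2-\lambda}{\sqrt6}&\dfrac{5m^3-(3\lambda-1)m}{\sqrt{10}}
\end{array}
\end{equation}
Finally, the matrix product decomposes as
\begin{equation}\label{eq:matrix}
U_{ij}W_{jk}=\tfrac{\sqrt5}3\,\delta_{ik}[U\otimes W]^{(0)}+i\sqrt{\tfrac58}\,\epsilon_{ika}[U\otimes W]^{(1)}_a-\sqrt{\tfrac7{12}}\,[U\otimes W]^{(2)}_{ik},
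\end{equation}
so that $\Tr UW=\sqrt5\,[U\otimes W]^{(0)}$. Covariance fixes \eqref{eq:matrix} up to its three constants. They are read off from the numerical tensors $U=W=\operatorname{diag}(-1,-1,2)$, and from the pair whose only nonzero entries are $U_{xz}=U_{zx}=W_{yz}=W_{zy}=1$.

\end{document}
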